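\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\pt}{\partial_t}
\newcommand{\n}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\blk}[1]{\langle #1\rangle_{j,t}}

\begin{document}
\title[Hyperbolic systems with partial diffusion]{A short proof of local well-posedness in critical spaces for hyperbolic systems with partial diffusion}
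\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-P. Adogbo and R. Danchin obtained two local well-posedness theorems for partially diffusive hyperbolic systems in $\R^d$ with large data: one in $B^{s+1}_{2,1}\times B^s_{2,1}$ for $s\ge d/2$, and one in the critical space $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. We give a single short proof of both. We subtract from the unknown a smooth, time-independent approximation of the data and freeze the diffusion at that state. What remains is a small data problem, which is controlled by one quadratic inequality. The endpoint cases need no separate treatment. We also make precise the hypotheses on the dimension and on the source terms in the critical theorem.
\end{abstract}
\maketitle

In a viscous gas, momentum and heat diffuse while mass does not. Models with this feature are hyperbolic systems with partial diffusion. In normal form, for an unknown $U=(U^1,U^2)$ defined on $[0,T]\times\R^d$ with values in an open set $\cU\subset\R^{n_1}\times\R^{n_2}$, they read
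\begin{equation}\label{sys}
\left\{\begin{aligned}
S^0_{11}\pt U^1+S^\alpha_{11}\partial_\alpha U^1+S^\alpha_{12}\partial_\alpha U^2&=f^1,\\
S^0_{22}\pt U^2+S^\alpha_{21}\partial_\alpha U^1+S^\alpha_{22}\partial_\alpha U^2&=\partial_\alpha(Z^{\alpha\beta}\partial_\beta U^2)+f^2.
\end{aligned}\right.
\end{equation}
The matrices are smooth functions of $U$, the sources are smooth functions of $(U,\n U)$, and repeated indices are summed from $1$ to $d$.

The local theory goes back to S. Kawashima \cite{Ka}, for data in $H^s$ with $s>d/2+2$, and was extended by D. Serre \cite{Se} to $s>d/2+1$. For the compressible Navier-Stokes equations, R. Danchin \cite{D01,D05,D07} reached scaling invariant spaces. J.-P. Adogbo and R. Danchin \cite{AD} then carried this over to \eqref{sys}, in two theorems where $U^2$ has one derivative less than $U^1$.

In \cite{AD}, these theorems have different proofs. For the first one, a free parabolic solution is split off and an iteration is run in a set defined by five conditions. The iteration converges in a weaker norm, except if $d=1$ and $s=1/2$, for which another argument is outlined. The critical theorem needs a second bootstrap on five conditions, in which the coefficients are evaluated at a frequency truncation of the unknown. One then has to follow the time derivative of the truncation and the size of what has been cut off. Approximate solutions are supplied by the first theorem and a refined continuation criterion, and uniqueness is proved anew.

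Our point is that most of this can be avoided by working near a well chosen \emph{stationary} function. Let $V_0$ be the initial deviation from a constant state, and let $V_*$ be a smooth function at distance at most $\eta^2$ from $V_0$. We freeze the diffusion at $V_*$. As long as the solution stays within distance $\eta$ of $V_*$, the parabolic norm $\mathcal X$ of the difference obeys
\[
\mathcal X\le C\eta^2+C\eta\,\mathcal X+C_*T,
\]
where only $C_*$ depends on the higher norms of $V_*$. For small $T$, it follows that the solution stays within distance $C\eta^2$ of $V_*$. This is the only bootstrap in the proof, and it is the same for both theorems. It survives mollification of the nonlinear terms, so that approximate solutions come from the Cauchy-Lipschitz argument. A single difference estimate then gives uniqueness in all cases.

The tools are not new. Energy estimates on dyadic blocks, combined with a G\r{a}rding inequality, are used as in \cite{AD}. Replacing a critical coefficient by its low frequencies is an idea of \cite{D07}. Coefficients frozen at the initial time are customary for quasilinear parabolic equations \cite{Lu}, and they arise for the Navier-Stokes equations in Lagrangian coordinates \cite{D14}; such coordinates are not available when the first equation of \eqref{sys} is a genuine system. Our mollification is a variant of Friedrichs' method (see \cite{Ma}). The uniqueness proof follows \cite{D05} and \cite{AD} in using $\ell^\infty$ Besov norms with a logarithmic loss, and it ends in the manner of V. Yudovich \cite{Yu}. For purely parabolic systems at the endpoint regularity, see also \cite{GM}. No result of \cite{AD} is used.

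\section{Results}

We always assume that $S^0_{11}$ is invertible, that $S^0_{22}$ is symmetric positive definite and that, for some continuous function $c_1>0$,
\begin{equation}\label{ell}
\xi_\alpha\xi_\beta\,Z^{\alpha\beta}(U)\lambda\cdot\lambda\ge c_1(U)|\xi|^2|\lambda|^2,\qquad \xi\in\R^d,\ \lambda\in\R^{n_2},\ U\in\cU.
\end{equation}
We fix $\overline U\in\cU$ and write $U=\overline U+V$ with $V=(a,u)$. The structure assumptions keep the names they have in \cite{AD}.

\medskip\noindent\textbf{Assumption B.}
\begin{enumerate}
\item Either $S^0_{11}$ is symmetric positive definite and the $S^\alpha_{11}$ are symmetric, or the $(S^0_{11})^{-1}S^\alpha_{11}$ are symmetric.
\item $f^1=f^1(U)$ and $f^2=f^{21}(U)+f^{22}(U,\n a)+f^{23}(U,\n u)$. These four functions vanish for $(U,\n U)=(\overline U,0)$, and $f^{23}$ is a polynomial of degree at most two in $\n u$.
\end{enumerate}

The first statement is \cite[Theorem 1.2]{AD}, with the dependence of $T$ made explicit.

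\begin{theorem}\label{thmB}
Let $d\ge1$, $s\ge d/2$, and let Assumption \textbf{B} hold.

\smallskip\noindent\textbf{Existence and uniqueness.} Let $V_0=(a_0,u_0)\in B^{s+1}_{2,1}\times B^s_{2,1}$ be such that $\overline U+V_0$ is valued in a bounded set $\cO_0$ with $\overline{\cO_0}\subset\cU$, and let $0<d_1<\mathrm{dist}(\cO_0,\partial\cU)$. For some $T>0$, System \eqref{sys} has a unique solution with data $V_0$ in the space $E^s_T$ given by
\begin{equation}\label{class}
a\in\cC([0,T];B^{s+1}_{2,1}),\quad u\in\cC([0,T];B^s_{2,1})\cap L^1_T(B^{s+2}_{2,1}),\quad \pt V\in L^1_T(B^s_{2,1}),
\end{equation}
and $U$ stays in the $d_1$-neighborhood of $\cO_0$. The time $T$ depends only on $\cO_0$, $d_1$, a bound for the norm of $V_0$ and, if $s=d/2$, the norms $\|\Delta_ju_0\|_{L^2}$.

\smallskip\noindent\textbf{Continuation.} Let $V$ be a solution that lies in $E^s_t$ for all $t<T_1$, with $T_1<\infty$. Assume that on $[0,T_1)\times\R^d$ the function $U$ stays in a compact subset of $\cU$ and $\n a$ is bounded, and that
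\begin{equation}\label{crit}
\int_0^{T_1}\Bigl(\|\n V\|_{L^\infty}^2+\|\pt(S^0_{11}(U))+\partial_\alpha(S^\alpha_{11}(U))\|_{L^\infty}+\|\pt(S^0_{22}(U))\|_{L^\infty}\Bigr)<\infty.
\end{equation}
Then $V$ extends to a solution in $E^s_{T^*}$ for some $T^*>T_1$.
\end{theorem}

With one derivative less, $u$ is no longer bounded. We then take $\cU=\cU^1\times\R^{n_2}$ and restrict the way the system depends on $u$.

\medskip\noindent\textbf{Assumption C.}
\begin{enumerate}
\item $S^0_{22}$, $Z^{\alpha\beta}$ and $(S^0_{11})^{-1}S^\alpha_{12}$ are functions of $a$ alone.
\item $S^\alpha_{21}$ and $S^\alpha_{22}$ are affine in $u$.
\item The matrices $(S^0_{11})^{-1}S^\alpha_{11}$ are symmetric, affine in $u$ and independent of $a$.
\item $(S^0_{11})^{-1}f^1$ and $f^2$ are polynomials in $u$ without constant term, of degrees at most $2$ and $3$ respectively, whose coefficients are smooth functions of $a$.
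\end{enumerate}

\begin{theorem}\label{thmC}
Let $d\ge2$ and let Assumption \textbf{C} hold. Let $V_0\in\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$ be such that $\overline U^1+a_0$ is valued in a bounded set $\cO_0$ with $\overline{\cO_0}\subset\cU^1$, and let $0<d_1<\mathrm{dist}(\cO_0,\partial\cU^1)$. For some $T>0$, System \eqref{sys} has a unique solution with data $V_0$ such that
\[
a\in\cC([0,T];\dot B^{\frac d2}_{2,1}),\quad u\in\cC([0,T];\dot B^{\frac d2-1}_{2,1})\cap L^1_T(\dot B^{\frac d2+1}_{2,1}),\quad\pt V\in L^1_T(\dot B^{\frac d2-1}_{2,1}),
\]
and $U^1$ stays in the $d_1$-neighborhood of $\cO_0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.6]{AD} with two corrections. The printed statement does not mention $d\ge2$, and it allows any $f=f(U)$ with $f(\overline U)=0$. Its proof is written for $d\ge2$ and $f=0$, a case contained in Theorem \ref{thmC}. Taken literally the printed statement is false, and none of our restrictions can simply be dropped.

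For $d=1$, consider $\pt a=0$ and $\pt u-\partial_x^2u=a^1\partial_xa^2$, where $a=(a^1,a^2)\in\cC_c^\infty$ and $\int a^1\partial_xa^2\ne0$. The right-hand side is not in $\dot B^{-1/2}_{2,1}$, so there is no solution in the above class.

For $d\ge2$, consider the scalar equations $\pt a=f^1$ and $\pt u-\Delta u=f^2$. If $f=(a,0)$ or $f=(0,a)$, the existence of a solution forces $a_0\in\dot B^{d/2-1}_{2,1}$. As for the degrees, let $u_0=|x|^{-3/4}\phi$, with $0\le\phi\in\cC_c^\infty$ equal to $1$ near $0$. Then $u_0\in L^1\cap B^{d/2-3/4}_{2,\infty}\subset\dot B^{d/2-1}_{2,1}$, and $e^{t\Delta}u_0\ge ct^{-3/8}$ for $|x|^2\le t\le1$. If $f=(u^3,0)$, this makes $a(t)$ unbounded for all $t>0$. If $f=(0,u^4)$, we argue as in \cite{Fu}: by Jensen's inequality, $y(\tau)=(e^{(t-\tau)\Delta}u(\tau))(0)$ satisfies $y'\ge y^4$ on $[0,t)$. Hence $3t\,y(0)^3\le1$, which fails for small $t$.
\end{remark}

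The two theorems are proved together. Existence is the subject of Section \ref{s:ex}, and the other assertions are proved in Section \ref{s:un}. The classical inequalities that we need are stated, with proofs, in two appendices.

\medskip\noindent\textbf{Notation.} We speak of Case B for Theorem \ref{thmB} and of Case C for Theorem \ref{thmC}, and set
\[
\begin{array}{llll}
\text{Case B:}&\BB^\sigma_q=B^\sigma_{2,q},&r=s,&V^\circ=V;\\[2pt]
\text{Case C:}&\BB^\sigma_q=\dot B^\sigma_{2,q},&r=d/2,\quad s=d/2-1,&V^\circ=a.
\end{array}
\]
The norm of $\BB^\sigma_1$ is denoted by $\|\cdot\|_\sigma$. In both cases the data lie in $X=\BB^{s+1}_1\times\BB^s_1$, and $E^s_T$ stands for the class \eqref{class} built on the spaces $\BB^\sigma_1$. We write $w_j=\Delta_jw$ for the dyadic blocks, $\wt L^\rho_t(\BB^\sigma_q)$ for the Chemin-Lerner spaces (see Appendix \ref{a:LP}), and
\[
\blk w=\|w_j\|_{L^\infty_t(L^2)}+4^j\|w_j\|_{L^1_t(L^2)},\qquad \|w\|_{P_t}=\sum_j2^{js}\blk w.
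\]
By H\"older's inequality, $2^{2j/\rho}\|w_j\|_{L^\rho_t(L^2)}\le\blk w$. Thus $\|w\|_{P_t}$ dominates the norm of $\wt L^\rho_t(\BB^{s+2/\rho}_1)$ for $1\le\rho\le\infty$. If $V\in E^s_t$, then $\|u\|_{P_t}$ is finite (because $\pt u\in L^1_t(\BB^s_1)$), and
\[
\gamma_V=1+\|u\|_{s+2}+\|\pt V\|_s\quad\text{belongs to }L^1(0,t).
\]

\section{Proof of the local existence}\label{s:ex}

\subsection{Reduction to a small data problem}\label{ss:red}

Put $A^\alpha=(S^0_{11})^{-1}S^\alpha_{11}$ and $M^{\alpha\beta}=(S^0_{22})^{-1}Z^{\alpha\beta}$, and view all coefficients as functions of $V$. Let $\Sigma=S^0_{11}$ under the first alternative of Assumption \textbf{B}, and $\Sigma=\Id$ otherwise, so that the $\Sigma A^\alpha$ are symmetric. Omitting indices, \eqref{sys} becomes
\begin{equation}\label{sys2}
\pt a+A(V)\n a=F(V),\qquad\pt u-M(V)\n^2u=G(V).
\end{equation}
The letter $\kappa$ stands for any smooth function of $V^\circ$, and $\kappa\{p_1,\dots,p_k\}$ for any linear combination of the components of $p_1,\dots,p_k$ with such coefficients. Our assumptions give
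\begin{equation}\label{form}
\begin{array}{lll}
\text{Case B:}&F=\varphi(V)+\kappa\{\n u\},&G=g(V,\n a)+\kappa\{\n u,\n V\n u\},\\[2pt]
\text{Case C:}&F=\kappa\{u,u^2,\n u\},&G=\kappa\{u,u^2,u^3,\n V,u\n V,\n a\n u\},
\end{array}
\end{equation}
with $\varphi$ and $g$ smooth and vanishing at the origin.

Let $J_m=\chi(2^{-m}D)$ be the usual smooth low frequency cut-off. It does not increase the $L^2$ norm of any block. Given $\eta\in(0,1)$, we choose $m\ge0$ so that
\[
V_*=(a_*,u_*)=J_mV_0\quad\text{satisfies}\quad\|V_0-V_*\|_X\le\eta^2.
\]
We systematically write $V-V_*=(b,v)$, and we set
\[
\cB=\{V:\|V-V_*\|_X\le\eta\},\qquad M_*=M(V_*),\qquad H(V)=(M(V)-M_*)\n^2u+G(V).
\]

\smallskip\noindent\emph{Convention on constants.} The constants $C$ depend only on the system, on $d$, $s$, $\cO_0$, $d_1$, and on a bound for $\|V_0\|_X$. They are independent of $\eta$, $m$ and $T$. The constants $C_*\ge1$ may also depend on $m$; for instance $\|a_*\|_{s+2}+\|u_*\|_{s+2}\le C_*$. We first fix $\eta$ small in terms of the constants $C$, then $m$, and finally $T$ so that
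\begin{equation}\label{T}
C_*T^{1/4}\le\eta^2
\end{equation}
for each of the finitely many constants $C_*$ met below.

\smallskip
If $V\in\cB$, then $\|V\|_X\le C$ and $\|V^\circ-V_0^\circ\|_{L^\infty}\le C\eta<d_1$. So the range conditions of the theorems hold, and $V^\circ$ is valued in a fixed compact set near which the coefficients are smooth. By \eqref{prod}, the space $\cA=\R\oplus\BB^r_1$ is an algebra that acts on $\BB^s_1$ by multiplication. From \eqref{comp} and the mean value formula, we get
\begin{equation}\label{coef}
\|\kappa\|_\cA\le C\quad\text{and}\quad\|M(V)-M_*\|_\cA\le C\|V-V_*\|_X\quad\text{for }V\in\cB.
\end{equation}

\begin{lemma}\label{nl}
If $V\in\cB$ and $\|u\|_{s+2}<\infty$, then
\begin{gather}
\|H(V)\|_s\le C\eta\|v\|_{s+2}+C_*,\label{nlH}\\
\|F(V)-A(V)\n a_*\|_{s+1}+\|F(V)-A(V)\n a\|_s\le C\|v\|_{s+2}+C_*.\label{nlF}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=1+\|u\|_{s+1}$. As $\|v\|_{s+1}^2\le\|v\|_s\|v\|_{s+2}\le\eta\|v\|_{s+2}$, both $\mu^2$ and $C_*\mu$ are bounded by $C\eta\|v\|_{s+2}+C_*$. So is $\|(M(V)-M_*)\n^2u\|_s$, by \eqref{coef}. It is therefore enough to check that
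\begin{gather*}
\|G\|_s\le C\mu^2+C_*\mu+C\eta\|u\|_{s+2},\qquad\|F\|_{s+1}\le C(\mu^2+\|u\|_{s+2}),\\
\|F\|_s+\|A\n a\|_s+\|A\n a_*\|_{s+1}\le C_*\mu.
\end{gather*}
In Case B, we have $\|(V,\n a)\|_s\le C$ and $\|V\|_{s+1}\le C\mu$. The bounds follow from \eqref{comp} and \eqref{tame}, since $\BB^s_1\subset L^\infty$.

In Case C, the norms of $u$ and $\n a$ in $\BB^s_1$ are at most $C$, and that of $\n u$ is at most $C\mu$. In $\cA=\R\oplus\BB^{s+1}_1$, the norms of $u$ and $A$ are at most $C\mu$, and that of $\n u$ is at most $C\|u\|_{s+2}$. This settles every term but $\n a\n u$, for which we write
\[
\|\n b\,\n u+\n a_*\n u\|_s\le C\eta\|u\|_{s+2}+C_*\mu.\qedhere
\]
\end{proof}

\subsection{Estimates for the linear hyperbolic equation}

From now on, $J$ denotes either $\Id$ or $J_p$ with $p>m$. The constants $C$ and $C_*$ do not depend on $J$.

\begin{proposition}\label{hyp}
Let $V\in E^s_t$ be valued in $\cB$, and let $\sigma\in\{s,s+1\}$. If $w\in\cC([0,t];\BB^\sigma_1)$ satisfies $\pt w+A(V)\n Jw=h$ with $h\in L^1_t(\BB^\sigma_1)$, then
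\[
\|w\|_{\wt L^\infty_t(\BB^\sigma_1)}\le C_0\,e^{C\int_0^t\gamma_V}\Bigl(\|w(0)\|_\sigma+\int_0^t\|h\|_\sigma\Bigr),
\]
where $C_0$ depends only on the upper and lower bounds of $\Sigma$.
\end{proposition}

\begin{proof}
We have $\pt w_j+A\n Jw_j=h_j-R_j$ with $R_j=[\Delta_j,A]\n Jw$. For each $\alpha$, the matrix $K=\Sigma A^\alpha$ is symmetric and the operator $D=\partial_\alpha J$ is skew-adjoint. Hence
\[
2\,|(KDw_j,w_j)_{L^2}|=|([K,D]w_j,w_j)_{L^2}|\le C\|\n K\|_{L^\infty}\|w_j\|_{L^2}^2.
\]
For $J=J_p$, the last inequality is \eqref{kernel}: the kernel $k$ of $D$ is such that $\||x|k\|_{L^1}$ does not depend on $p$. Differentiating $(\int\Sigma w_j\cdot w_j)^{1/2}$ in time thus gives
\begin{multline}\label{hypj}
\|w_j\|_{L^\infty_t(L^2)}\le C_0\bigl(\|w_j(0)\|_{L^2}+\|h_j\|_{L^1_t(L^2)}\bigr)\\
+C\int_0^t\Bigl(\|R_j\|_{L^2}+\|(\pt\Sigma,\n(\Sigma A))\|_{L^\infty}\|w_j\|_{L^2}\Bigr).
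\end{multline}
Now $\|(\pt\Sigma,\n(\Sigma A))\|_{L^\infty}+\|A(V)-A(0)\|_{r+1}\le C\gamma_V$. In Case B this comes from \eqref{comp} and $\BB^s_1\subset L^\infty$. In Case C it holds because $\Sigma=\Id$ and $A$ is an affine function of $u$. We multiply \eqref{hypj} by $2^{j\sigma}$, sum with the help of \eqref{com}, and apply Gronwall's lemma.
\end{proof}

\subsection{Estimates for the linear parabolic equation}

Consider first $\pt w-M\n^2w=h$ with $M=S^{-1}Z$. Here $S(t,x)$ is symmetric, bounded and uniformly positive, $Z(t,x)$ is bounded and satisfies \eqref{ell} uniformly, and $\|\pt S\|_{L^\infty}+\|\n Z\|_{L^\infty}^2$ is integrable in time. We have
\[
S\pt w_j-Z\n^2w_j=S(h_j+R'_j)\quad\text{with}\quad R_j'=[\Delta_j,M]\n^2w.
\]
Take the $L^2$ product with $w_j$, and use Lemma \ref{garding} together with $4^j\|w_j\|_{L^2}^2\le C\|w_j\|_{H^1}^2$. After dividing by $(\int Sw_j\cdot w_j)^{1/2}$ and integrating, we find
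\begin{multline}\label{parj}
\blk w\le C\bigl(\|w_j(0)\|_{L^2}+\|h_j\|_{L^1_t(L^2)}+\|R_j'\|_{L^1_t(L^2)}\bigr)\\
+C\int_0^t\bigl(1+\|\pt S\|_{L^\infty}+\|\n Z\|_{L^\infty}^2\bigr)\|w_j\|_{L^2}.
\end{multline}
The derivatives of the coefficients only enter lower order terms. This is why the constant in the next statement is $C$ and not $C_*$.

\begin{proposition}\label{par}
Let $t\le T$, $w_0\in\BB^s_1$ and $h\in L^1_t(\BB^s_1)$. The problem $\pt w-M_*\n^2w=h$, $w(0)=w_0$ has a unique solution $w\in\cC([0,t];\BB^s_1)$ with $\|w\|_{P_t}<\infty$, and
\[
\|w\|_{P_t}+\|\pt w\|_{L^1_t(\BB^s_1)}\le C\bigl(\|w_0\|_s+\|h\|_{L^1_t(\BB^s_1)}\bigr).
\]
\end{proposition}

\begin{proof}
Use \eqref{parj} with $S=S^0_{22}(V_*)$ and $Z=Z(V_*)$. The last term is at most $C_*T\blk w$, and is absorbed thanks to \eqref{T}. With \eqref{com}, this gives
\begin{equation}\label{frozen}
\begin{gathered}
\blk w\le C\bigl(\|w_j(0)\|_{L^2}+\|h_j\|_{L^1_t(L^2)}+\|R_j'\|_{L^1_t(L^2)}\bigr),\\
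\sum_j2^{j\sigma}\|R_j'\|_{L^2}\le C_*\|w\|_{\sigma+1}\quad\text{for }\sigma\in\{s-\tfrac12,s\}.
\end{gathered}
\end{equation}
Multiply by $2^{js}$ and sum. The commutators contribute at most $C_*\sqrt T\|w\|_{P_t}$, which is absorbed too. The bound for $\pt w$ is read from the equation, as $\|M_*\|_\cA\le C$.

The same estimate holds, uniformly in $\theta\in[0,1]$, for the operators $(1-\theta)\Delta+\theta M_*\n^2$, because their products with $S$ satisfy \eqref{ell} uniformly. For $\theta=0$ the problem is solved by Duhamel's formula. By a Neumann series, solvability propagates in steps of fixed length up to $\theta=1$.
\end{proof}

\subsection{Closing the estimates}

Consider the following system, which is \eqref{sys2} if $J=\Id$:
\begin{equation}\label{app}
\pt a+A(JV)\n Ja=F(JV),\qquad\pt u-M_*\n^2u=H(JV),\qquad V(0)=V_0.
\end{equation}

\begin{proposition}\label{key}
If $t\le T$ and $V\in E^s_t$ is a solution of \eqref{app} with values in $\cB$, then
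\begin{equation}\label{bound}
\|b\|_{\wt L^\infty_t(\BB^{s+1}_1)}+\|v\|_{P_t}+\int_0^t\gamma_V\le C\eta^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $JV_*=V_*$, the function $JV$ is valued in $\cB$; moreover $\gamma_{JV}\le\gamma_V$. We have
\[
\pt v-M_*\n^2v=H(JV)+M_*\n^2u_*,\qquad\pt b+A(JV)\n Jb=F(JV)-A(JV)\n a_*.
\]
Proposition \ref{par} and \eqref{nlH} give
\[
\|v\|_{P_t}+\|\pt v\|_{L^1_t(\BB^s_1)}\le C\eta^2+C\eta\|v\|_{P_t}+C_*T.
\]
So the left-hand side is at most $C\eta^2$. By \eqref{nlF}, the same is then true of $\int_0^t\|\pt a\|_s$, hence of $\int_0^t\gamma_V$, and of the norm in $L^1_t(\BB^{s+1}_1)$ of the source term in the equation for $b$. Proposition \ref{hyp} gives the bound for $b$.
\end{proof}

\subsection{Construction of the solution}

\subsubsection*{Step 1: approximate solutions}
Let $J=J_p$. This operator gains any number of derivatives. By \eqref{prod}, \eqref{comp} and the mean value formula, the map
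\[
V\mapsto\bigl(F(JV)-A(JV)\n Ja,\ H(JV)\bigr)
\]
is therefore Lipschitz from $\cB$ to $X$. Compose it with the radial retraction of $X$ onto $\cB$ to make it globally Lipschitz. Picard's iteration and Proposition \ref{par} then provide $V_p\in\cC([0,T];X)$ which solves \eqref{app}, and lies in $E^s_t$, as long as it remains in $\cB$. As $C\eta^2<\eta$, Proposition \ref{key} prevents it from reaching the boundary of $\cB$. Hence $V_p$ satisfies \eqref{app} and \eqref{bound} on $[0,T]$.

\subsubsection*{Step 2: passing to the limit}
We use the Aubin-Lions lemma \cite[Corollary 4]{Si}: if $Y_0\subset Y\subset Y_1$ are Banach spaces and the first embedding is compact, then a sequence bounded in $L^1_T(Y_0)$ with time derivatives bounded in $L^1_T(Y_1)$ is relatively compact in $L^1_T(Y)$.

By \eqref{bound}, $\pt V_p$ is bounded in $L^1_T(L^2_\loc)$, $u_p$ in $L^1_T(H^2_\loc)$, and $a_p$ in $L^\infty_T(H^{s+1}_\loc)$. Along a subsequence, we thus have $u_p\to u$ in $L^1_T(H^1_\loc)$ and $a_p\to a$ in $L^1_T(L^2_\loc)$; in Case B, $a_p\to a$ in $L^1_T(H^1_\loc)$. The functions $(\wt a_p,\wt u_p)=J_pV_p$ obey the same bounds. They have the same limits, since $\|z-J_pz\|_{H^k}\le C2^{-p(\sigma-k)}\|z\|_\sigma$ for $\sigma>k\ge0$. We may assume that these convergences also hold almost everywhere.

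Write $M(V)\n^2u=\partial_\alpha(M^{\alpha\beta}(V)\partial_\beta u)+\kappa\{\n V^\circ\n u\}$. Then every nonlinear term of \eqref{app} is of a type listed in \eqref{form}, or is the derivative of such a term.

In Case B, these terms converge almost everywhere and are bounded by $C(1+|\n\wt u_p|^2)$. The sequence $\n\wt u_p$ is bounded in $L^3_T(\BB^{s-1/3}_1)\subset L^3_T(L^{3d})$, so they converge in $L^1_\loc$.

In Case C, $\wt u_p$ is bounded in $L^4_T(\BB^{s+1/2}_1)\subset L^4_T(L^{2d})$ and $\n\wt u_p$ in $L^2_T(L^d)$. The terms without $\n\wt a_p$ are thus bounded in $L^{4/3}_\loc$, and they converge almost everywhere, hence in $L^1_\loc$. The others are products of $\n\wt a_p$, which converges weakly-$*$ in $L^\infty_T(L^2_\loc)$, with $\kappa\{1,\wt u_p,\n\wt u_p\}$, which converges strongly in $L^1_T(L^2_\loc)$.

So $V=(a,u)$ satisfies the weak formulation of \eqref{sys2} with data $V_0$.

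\subsubsection*{Step 3: regularity}
By Fatou's lemma, $b$ and $v$ satisfy the bounds in \eqref{bound}. (In Case C, $V_p-V_0$ is bounded in $L^\infty_T(L^d)$, so the limit does belong to the homogeneous spaces.) Thus $V(t)\in\cB$ for almost all $t$, and Lemma \ref{nl} gives $\pt V\in L^1_T(\BB^s_1)$. Each block $V_j$ is then continuous in time, and $\sum_jV_j$ converges in $X$ uniformly on $[0,T]$ by \eqref{bound}. Hence $V\in E^s_T$, which proves existence in both theorems.\qed

\section{Uniqueness and continuation}\label{s:un}

\subsection{The proof of uniqueness}

Let $V_1$ and $V_2$ be two solutions with the same data, and let $\delta V=(\delta a,\delta u)=V_1-V_2$. Both are continuous in $X$, and their values at any time are admissible data. It therefore suffices to show that they agree near $t=0$.

We keep the setting of Subsection \ref{ss:red}, and reduce $T$ so that both solutions are valued in $\cB$. By Proposition \ref{key} with $J=\Id$, they satisfy \eqref{bound}, and so does $V=\theta V_1+(1-\theta)V_2$ for $\theta\in[0,1]$. Let $\gamma=\gamma_{V_1}+\gamma_{V_2}$. Using \eqref{T} and the Chemin-Lerner version of \eqref{coef}, we get
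\begin{equation}\label{small}
\begin{gathered}
\|\kappa\|_{\wt L^\infty_T(\cA)}+\|a\|_{\wt L^\infty_T(\BB^{s+1}_1)}\le C,\qquad(1+\|u\|_{s+1})^2\le C\gamma,\\
\|M(V)-M_*\|_{\wt L^\infty_T(\cA)}+\|b\|_{\wt L^\infty_T(\BB^{s+1}_1)}+\|u\|_{\wt L^2_T(\BB^{s+1}_1)}+\int_0^T\gamma\le C\eta^2.
\end{gathered}
\end{equation}
Differences of nonlinear terms will be written as averages over $\theta$ of their differentials at $V$.

We measure $\delta V$ with one derivative less. Let $\omega_j=\min(2^{js},2^{j(s-1)})$ and
\[
\cN(x_j)=\sum_{j<0}\omega_jx_j+\sup_{j\ge0}\omega_jx_j,\qquad\fu(t)=\cN\bigl(\blk{\delta u}\bigr),\qquad\fa(t)=\|\delta a\|_{L^\infty_t(\BB^s_1)}.
\]
Both quantities are finite: $\fu(t)\le\|\delta u\|_{P_t}\le C$, while $\delta a(0)=0$ and $\pt\delta a\in L^1_T(\BB^s_1)$. As $t\le1$, we have
\begin{equation}\label{om}
2^{j(s+1)}\|\delta u_j\|_{L^1_t(L^2)}+2^{js}\|\delta u_j\|_{L^2_t(L^2)}\le2\omega_j\blk{\delta u}\le2\fu(t).
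\end{equation}

\subsubsection*{Step 1: the hyperbolic component}
By \eqref{form}, $\pt\delta a+A(V_1)\n\delta a$ is an average of terms
\[
\begin{array}{ll}
\kappa\{\n\delta u\}+\kappa\{1,\n u,\n a_2\}\,\delta V&\text{in Case B},\\[2pt]
\kappa\{\n\delta u,\n a_2\,\delta u\}+\kappa\{1,u\}\,\delta u+\kappa\{u,u^2,\n u\}\,\delta a&\text{in Case C}.
\end{array}
\]
As $\cA$ acts on $\BB^s_1$, their norm in $\BB^s_1$ is at most $C(\|\delta u\|_{s+1}+\gamma^{1/2}\|\delta u\|_s+\gamma\|\delta a\|_s)$. We apply Proposition \ref{hyp} with $\sigma=s$ and absorb the last term. The Cauchy-Schwarz inequality and \eqref{om} then give, for every integer $N\ge1$,
\begin{equation}\label{da}
\fa(t)\le C\sum_j\omega_j\blk{\delta u}\le CN\fu(t)+C2^{-N}.
\end{equation}
Here the terms with $j\ge N$ have been bounded by $2^{-N}\|\delta u\|_{P_t}$.

\subsubsection*{Step 2: the parabolic component}
Set $|h|_t=\cN(\|h_j\|_{L^1_t(L^2)})$. Up to a constant, this is bounded by the norm of $h$ in $\wt L^1_t(\BB^{s-1}_\infty)$, and also by its norm in $L^1_t(\BB^s_1+\BB^{s-1}_\infty)$. Apply \eqref{frozen} to
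\[
\pt\delta u-M_*\n^2\delta u=\delta H,\qquad\delta H=H(V_1)-H(V_2).
\]
Since $\omega_j\le2^{j(s-1/2)}$, the commutators contribute at most
\[
C_*\int_0^t\|\delta u\|_{s+\frac12}\le C_*\Bigl(T+\sum_{j\ge0}\min(T2^{3j/2},2^{-j/2})\Bigr)\fu(t)\le C_*T^{1/4}\fu(t).
\]
Hence $\fu(t)\le C|\delta H|_t$ by \eqref{T}. Now $\delta H$ is an average of terms
\begin{equation}\label{dH}
(M(V)-M_*)\n^2\delta u+k_1\n\delta u+k_0\cdot(\delta V,\n\delta a)+e.
\end{equation}
In Case B, $e=0$, $k_1=\kappa\{1,\n V\}$, and $k_0$ is the sum of $\kappa\{\n u,\n V\n u,\n^2u\}$ and of a smooth function of $(V,\n a)$. In Case C,
\[
k_1=\kappa\{1,u,\n a_*\},\qquad k_0=\kappa\{1,u,u^2,\n u\},\qquad e=\kappa\{\n b\,\n\delta u,\n a\,\delta u\}+e_0\,\delta a,
\]
where $e_0$ is the sum of $\kappa\{\n^2u\}$ and of an expression of the same form as $G$. From \eqref{small} and \eqref{T},
\[
\|k_1\|_{\wt L^2_T(\cA)}\le C\eta^2,\qquad\|k_0\|_\cA\le C\gamma,\qquad\|e_0\|_s\le C\gamma.
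\]

In both cases $r+s-1\ge0$, so $\cA$ acts on $\BB^{s-1}_\infty$ by \eqref{prod}. By \eqref{om}, the norms of $\delta u$ in $\wt L^1_t(\BB^{s+1}_\infty)$ and $\wt L^2_t(\BB^s_\infty)$ are at most $2\fu(t)$. The first two terms of \eqref{dH} thus contribute at most $C\eta^2\fu(t)$ to $|\delta H|_t$.

At each time, $(\delta V,\n\delta a)$ has norm at most $C(\fu+\fa)$ in $\BB^s_1+\BB^{s-1}_\infty$. So the third term contributes at most $C\int_0^t\gamma(\fu+\fa)$.

Finally, in Case C, \eqref{prod} maps $\BB^s_1\times\BB^s_\infty$ to $\BB^{s-1}_\infty$. The function $\kappa\n b$ has norm at most $C\eta^2$ in $\wt L^\infty_T(\BB^s_1)$, and so has $\kappa\n a$ in $\wt L^2_T(\BB^s_1)$. Therefore $|e|_t\le C\eta^2\fu(t)+C\int_0^t\gamma\fa$.

After absorbing the terms in $\fu$, we are left with
\begin{equation}\label{du}
\fu(t)\le C\int_0^t\gamma\,\fa.
\end{equation}

\subsubsection*{Step 3: conclusion}
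Inequalities \eqref{da} and \eqref{du} give $\fa(t)\le C2^{-N}+CN\int_0^t\gamma\fa$. By Gronwall's lemma and \eqref{small}, $\fa(T)\le C2^{-N}e^{C\eta^2N}$. As $C\eta^2<\log2$, letting $N\to\infty$ yields $\fa=0$, and then $\fu=0$.\qed

\subsection{The continuation criterion}

We are in Case B, and the constants may now depend on the compact range of $U$ and on the bound for $\n a$. The block estimates \eqref{hypj} and \eqref{parj} remain valid, as they did not use the ball $\cB$. Put
\[
\Lambda=1+\|\n V\|_{L^\infty},\qquad\Gamma=\Lambda^2+\|\pt\Sigma\|_{L^\infty}+\|\pt S^0_{22}\|_{L^\infty}.
\]
Since $\|\partial_\alpha(S^\alpha_{11}(U))\|_{L^\infty}\le C\Lambda$, Condition \eqref{crit} gives $\Gamma\in L^1(0,T_1)$. By \eqref{comp}, \eqref{tame} and \eqref{comtame},
\begin{align*}
\|F\|_{s+1}+\sum_j2^{j(s+1)}\|[\Delta_j,A]\n a\|_{L^2}&\le C\bigl(\|u\|_{s+2}+\Lambda\|V\|_{s+1}\bigr),\\
\|G\|_s+\sum_j2^{js}\|[\Delta_j,M]\n^2u\|_{L^2}&\le C\bigl(\Lambda\|V\|_{s+1}+\Lambda^2\|V\|_s\bigr).
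\end{align*}
Moreover, $\Lambda\|V\|_{s+1}\le\varepsilon\|u\|_{s+2}+C_\varepsilon\Gamma\|V\|_X$ for all $\varepsilon>0$. Summing \eqref{parj} for $u$, and then \eqref{hypj} for $a$, we obtain
\[
\|V(t)\|_X\le\|a\|_{\wt L^\infty_t(\BB^{s+1}_1)}+\|u\|_{P_t}\le C\|V_0\|_X+C\int_0^t\Gamma\|V\|_X,\qquad t<T_1.
\]
By Gronwall's lemma, the middle term stays bounded as $t\to T_1$, and \eqref{sys2} gives $\pt V\in L^1_{T_1}(\BB^s_1)$. As in Step 3 of the existence proof, $V\in E^s_{T_1}$. Solving \eqref{sys} from the data $V(T_1)$ extends the solution.\qed

\subsection{The time of existence}

The time given by \eqref{T} depends on the data through a bound for $\|V_0\|_X$ and through $m$. It remains to obtain the finer dependence stated in Theorem \ref{thmB}.

In Case B, \eqref{coef} and Lemma \ref{nl} only use that $\|V-V_*\|_s\le\eta$ and that $\|b\|_{s+1}$ is bounded. We may thus choose $m$ so that merely $\|V_0-V_*\|_s\le\eta^2$, a condition that can be met knowing only $\|a_0\|_{s+1}$ and the norms $\|\Delta_ju_0\|_{L^2}$. We replace $\cB$ by
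\[
\{\|V-V_*\|_s\le\eta,\ \|b\|_{s+1}\le R\},\qquad R=2C_0\|V_0\|_X+1,
\]
which is a ball for an equivalent norm of $X$. The proof of Proposition \ref{key} still gives $\|v\|_{P_t}+\int_0^t\gamma_V\le C\eta^2$, whence $\|V(t)-V_*\|_s\le C\eta^2$. Proposition \ref{hyp} gives
\[
\|b\|_{\wt L^\infty_t(\BB^{s+1}_1)}\le C_0e^{C\eta^2}\bigl(\|a_0\|_{s+1}+C\eta^2\bigr)<R.
\]
The construction of the solution is then unchanged.

If $s>d/2$, then $\|u_0-J_mu_0\|_{d/2}\le C2^{-m(s-d/2)}\|u_0\|_s$. So the existence time $T$ in $E^{d/2}_T$ depends on the data only through $\cO_0$ and a bound for $\|V_0\|_X$. A solution in $E^{d/2}_T$ meets the continuation criterion up to time $T$. By uniqueness, it belongs to $E^s_T$. This completes the proof of Theorems \ref{thmB} and \ref{thmC}.\qed

\appendix
\section{Besov spaces and nonlinear estimates}\label{a:LP}

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Set $J_j=\chi(2^{-j}D)$. In the homogeneous setting, $\Delta_j=J_{j+1}-J_j$ for all $j\in\mathbb Z$, and one only considers distributions with $\|J_jz\|_{L^\infty}\to0$ as $j\to-\infty$. In the nonhomogeneous setting, one keeps these blocks for $j\ge0$ and adds $\Delta_{-1}=J_0$. The norms of $\BB^\sigma_q$ and $\wt L^\rho_t(\BB^\sigma_q)$ are the $\ell^q$ norms of $2^{j\sigma}\|z_j\|_{L^2}$ and $2^{j\sigma}\|z_j\|_{L^\rho_t(L^2)}$. For a constant $c$, the norm of $c+z$ in $\wt L^\rho_t(\cA)$ is $t^{1/\rho}|c|+\|z\|_{\wt L^\rho_t(\BB^r_1)}$.

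We take from \cite[Chapter 2]{BCD} Bernstein's inequalities, the completeness of $\BB^\sigma_1$ (for $\sigma\le d/2$ in the homogeneous setting), and the embeddings $\BB^{d/2-d/p}_1\subset L^p$ for $2\le p<\infty$ and $\BB^{d/2}_1\subset\cC_0$. The mean value theorem and Young's inequality give
\begin{equation}\label{kernel}
\|k*(fz)-f(k*z)\|_{L^2}\le\||x|k\|_{L^1}\|\n f\|_{L^\infty}\|z\|_{L^2}.
\end{equation}

The next estimates are standard (compare \cite[Chapter 2]{BCD}). We include proofs of the exact forms that we use. They are only applied to functions in $\cC_0$ or in $L^p$ with $2\le p<\infty$, for which the dyadic expansions below converge. In this appendix, $C$ denotes any constant independent of the functions.

\begin{proposition}
Let $r=d/2$ in the homogeneous setting, and $r\ge d/2$ otherwise.
\begin{enumerate}
\item Let $\sigma\le r$. If $q=1$, $\tau\le r$ and $\sigma+\tau>0$, or if $q=\infty$, $\tau<r$ and $\sigma+\tau\ge0$, then
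\begin{equation}\label{prod}
\|fg\|_{\BB^{\sigma+\tau-r}_q}\le C\|f\|_\sigma\|g\|_{\BB^\tau_q}.
\end{equation}
\item Let $\sigma>0$, and let $\Phi$ be smooth near a compact set $K\ni0$, with $\Phi(0)=0$. If $z$ is valued in $K$, then
\begin{equation}\label{comp}
\|\Phi(z)\|_\sigma\le C_{\Phi,K}\|z\|_\sigma.
\end{equation}
Moreover,
\begin{equation}\label{tame}
\|fg\|_\sigma\le C\bigl(\|f\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|f\|_\sigma\bigr).
\end{equation}
\item Let $Q_\sigma=\sum_j2^{j\sigma}\|[\Delta_j,f]\n g\|_{L^2}$. If $-r<\sigma\le r+1$, then
\begin{equation}\label{com}
Q_\sigma\le C\|f\|_{r+1}\|g\|_\sigma.
\end{equation}
If $\sigma>0$, then
\begin{equation}\label{comtame}
Q_\sigma\le C\|f\|_{W^{1,\infty}}\|g\|_\sigma+C\min\bigl(\|\n g\|_{L^\infty}\|f\|_\sigma,\ \|g\|_{L^\infty}\|f\|_{\sigma+1}\bigr).
\end{equation}
\end{enumerate}
Inequalities \eqref{prod} and \eqref{comp} also hold in Chemin-Lerner spaces, the time exponents obeying H\"older's rule.
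\end{proposition}

\begin{proof}
(1) The term $\Delta_j(f_kg_l)$ vanishes unless the two largest of $j,k,l$ differ by at most $3$. By Bernstein's inequality, its $L^2$ norm is at most $C2^{r\min(j,k,l)}\|f_k\|_{L^2}\|g_l\|_{L^2}$. Put $x_k=2^{k\sigma}\|f_k\|_{L^2}$ and $y_l=2^{l\tau}\|g_l\|_{L^2}$. Then $2^{j(\sigma+\tau-r)}\|\Delta_j(f_kg_l)\|_{L^2}$ is bounded by $Cx_ky_l$ times
\[
2^{(k-j)(r-\sigma)},\qquad2^{(l-j)(r-\tau)}\qquad\text{or}\qquad2^{(j-k)(\sigma+\tau)},
\]
according to whether the smallest index is $k$, $l$ or $j$. Summation gives \eqref{prod}.

(2) After a cut-off, $\Phi$ is smooth and compactly supported. Fix an integer $n>\sigma$. Moser's inequality $\|\n^n\Phi(y)\|_{L^2}\le C(\|y\|_{L^\infty})\|\n^ny\|_{L^2}$ follows from the chain rule and the Gagliardo-Nirenberg inequalities (see \cite[Chapter 2]{Ma}). With $y=J_jz$, it yields
\[
\|\Delta_j\Phi(z)\|_{L^2}\le C\|z-J_jz\|_{L^2}+C2^{-jn}\|\n^n\Phi(J_jz)\|_{L^2}\le C\sum_k\min(1,2^{(k-j)n})\|z_k\|_{L^2}.
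\]
For the lowest nonhomogeneous block, the final bound comes from $|\Phi(z)|\le C|z|$. Summation gives \eqref{comp}. To get \eqref{tame}, take $\Phi(f,g)=fg$ after normalizing $f$ and $g$ in $L^\infty$. In (1) and (2), taking the time norms before summing gives the Chemin-Lerner versions.

(3) For fixed $j$, let $f^\sharp=\sum_{k\ge j-4}f_k$. Considering the spectra, we find
\[
[\Delta_j,f]\n g=\sum_{|l-j|\le3}[\Delta_j,f-f^\sharp]\n g_l-f^\sharp\n g_j+\sum_{k\ge j-4}\Delta_j(f_k\n J_{k+6}\,g).
\]
Let $L=\|\n f\|_{L^\infty}$ in the homogeneous setting and $L=\|f\|_{W^{1,\infty}}$ otherwise, so that $L\le C\|f\|_{r+1}$. By \eqref{kernel} and $\|f^\sharp\|_{L^\infty}\le C2^{-j}L$, the first two terms contribute at most $CL\|g\|_\sigma$ to $Q_\sigma$.

For \eqref{com}, the last term, which equals $\Delta_j(f^\sharp\n g)$, is treated as in (1) with exponents $r+1$ and $\sigma-1$. No upper bound on the first exponent is needed, since $k\ge j-4$. For \eqref{comtame}, use $\|\n J_{k+6}\,g\|_{L^\infty}\le C\min(\|\n g\|_{L^\infty},2^k\|g\|_{L^\infty})$ and sum first over $j\le k+4$.
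\end{proof}

\section{G\r{a}rding's inequality}

We need this classical inequality with an explicit lower order constant.

\begin{lemma}\label{garding}
Let the $Z^{\alpha\beta}$ be bounded Lipschitz matrix fields on $\R^d$ that satisfy \eqref{ell} with a constant $c>0$. There is $C$, depending only on $c$, $\|Z\|_{L^\infty}$ and the dimensions, such that
\[
-\int Z^{\alpha\beta}\partial_\alpha\partial_\beta z\cdot z\ge\frac c2\|\n z\|_{L^2}^2-C\|\n Z\|_{L^\infty}^2\|z\|_{L^2}^2,\qquad z\in H^2(\R^d;\R^{n_2}).
\]
\end{lemma}

\begin{proof}
Let $L>\|\n Z\|_{L^\infty}$ and $\ell>0$. Take $\phi\in\cC_c^\infty(B(0,1))$ with $\int\phi^2=1$, and set $\phi_y(x)=\ell^{-d/2}\phi((x-y)/\ell)$. For each $y$, Plancherel's theorem gives
\[
c\|\n(\phi_yz)\|_{L^2}^2\le\int Z^{\alpha\beta}(y)\,\partial_\beta(\phi_yz)\cdot\partial_\alpha(\phi_yz)\,dx.
\]
Integrate in $y$. Since $\int\phi_y^2\,dy=1$, $\int\phi_y\n\phi_y\,dy=0$ and $|Z(x)-Z(y)|\le L\ell$ on the support of $\phi_y$, we get
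\[
c\|\n z\|_{L^2}^2\le\int Z^{\alpha\beta}\partial_\beta z\cdot\partial_\alpha z+CL\ell\|\n z\|_{L^2}^2+C\ell^{-1}\|z\|_{L^2}\|\n z\|_{L^2}+C\ell^{-2}\|z\|_{L^2}^2.
\]
Choose $\ell$ so that $CL\ell=c/4$. Integrating the first term by parts costs $CL\|z\|_{L^2}\|\n z\|_{L^2}$. We conclude by Young's inequality, and let $L$ decrease to $\|\n Z\|_{L^\infty}$.
\end{proof}

\end{document}
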